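\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem*{theorA}{Theorem~A}
\newtheorem{lemma}[theor]{Lemma}

\def\R{{\mathbb R}}
\def\Event{{\mathcal E}}
\def\Prob{{\mathbb P}}
\def\Exp{{\mathbb E}}
\def\conv{{\rm conv\,}}
\def\tr{{\rm tr\,}}
\def\rank{{\rm rank\,}}
\def\HS{{\rm HS}}
\def\Net{{\mathcal N}}
\def\Gluskin{{\mathcal G}}
\def\BM{{\rm d_{BM}}}
\def\Mink{{\mathcal M_n}}
\def\idmat{{\rm Id}_n}

\title{A short proof of a lower bound for the Banach--Mazur distance to cross-polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Gluskin_m$ be the absolute convex hull of $m=n^3$ independent standard Gaussian vectors in $\R^n$.
K.~Tikhomirov proved that, with positive probability, the Banach--Mazur distance from $\Gluskin_m$
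to the cross-polytope $B_1^n$ is at least $n^{5/9}\log^{-C}n$.
We give a short self-contained proof of this theorem, which yields the stronger estimate
$c\,n^{5/8}\log^{-1/8}n$ with probability close to one.
We apply Maurey's empirical method once, to the identity operator in the Hilbert--Schmidt norm.
After a singular value decomposition, what remains is a tail bound for a chi-square variable.
\end{abstract}

\section{Introduction}

For origin-symmetric convex bodies $K,L\subset\R^n$, the Banach--Mazur distance $\BM(K,L)$
is the infimum of those $d\geq1$ for which some invertible linear map $T$ satisfies $K\subset T(L)\subset dK$.
With this distance the bodies form the Minkowski compactum $\Mink$.
Its radius around the Euclidean ball is $\sqrt n$, by F.~John's theorem \cite{John}.
This note concerns the radius around the cross-polytope $B_1^n=\conv\{\pm e_1,\dots,\pm e_n\}$,
$$R_n:=\sup_{K\in\Mink}\BM(K,B_1^n),$$
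which by polarity is also the radius around the cube.

Upper bounds for $R_n$ were found by J.~Bourgain--S.~Szarek \cite{BoSz},
S.~Szarek--M.~Talagrand \cite{SzTa} and A.~Giannopoulos \cite{Gian}.
The best one, $R_n\leq Cn^{2/3}$, is due to O.~Friedland--A.~Naor--P.~Youssef \cite{FNY}.

The lower bounds come from random polytopes of the kind introduced by E.~Gluskin \cite{Gluskin}.
S.~Szarek \cite{Szarek} showed that $R_n\geq c\sqrt n\log n$, and K.~Tikhomirov \cite{Tikh}
obtained the first polynomial gain over $\sqrt n$, with exponent $5/9$.
The exponent was raised to $4/7$ by O.~Friedland \cite{F47}, and then to $5/8$
by Friedland \cite{F58} and, independently, by Hmadi \cite{Hmadi} (we quote the last result from \cite{F58}).
The bound in \cite{F58} is $c_\delta\, n^{5/8}\log^{-1/8}n$, for polytopes with $\lceil(1+\delta)n\rceil$ generators.
Most recently, Friedland \cite{F23} reached $cn^{2/3}\log^{-5/6}n$ by a considerably longer variational argument.
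Our aim is a simple proof of the main theorem of \cite{Tikh}, which is the second assertion below.
We do not improve the known bounds for $R_n$.

\begin{theorA}
Let $m:=n^3$, let $G_1,\dots,G_m$ be independent standard Gaussian vectors in $\R^n$, and put
$\Gluskin_m:=\conv\{\pm G_1,\dots,\pm G_m\}$.
For all sufficiently large $n$, with probability at least $1-e^{-n/2}$,
$$\BM(\Gluskin_m,B_1^n)\geq \frac{1}{210}\,n^{5/8}\log^{-1/8}n.$$
In particular, there is a universal constant $C>0$ such that for every $n\geq3$
we have $\BM(\Gluskin_m,B_1^n)\geq n^{5/9}\log^{-C}n$ with positive probability.
\end{theorA}

The closest earlier argument is that of \cite{F58}, and we share two steps with it.
We bound the distance from below by the sum of the lengths of a dual basis \cite[Lemmas~2.1 and~2.2]{F58},
and we finish by taking a trace against a projection that annihilates all but a few discretized vectors
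\cite[Section~5]{F58}.
The idea of playing the entropy of sparse coefficients against distances to random linear spans goes back to \cite{Tikh}.
The sampling method is due to B.~Maurey \cite{Pisier}, and it also appears in \cite{F47}.

The simplification lies in what is discretized.
In \cite{Tikh} and \cite{F58}, each vertex of an inscribed cross-polytope is split into a sparse part and a remainder,
and further probabilistic estimates have to control all possible remainders.
In \cite{F58} this takes a description of the extreme points of the set of remainders
and a compression lemma for finite Gaussian clouds, which has its own greedy selection and union bound
and is applied twice in every quotient.
Here we sample the identity operator as a whole.
The remainder is then a single matrix of small Hilbert--Schmidt norm, and the Cauchy--Schwarz inequality disposes of it.
The sparse part is also a single matrix, and its singular value decomposition
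produces exactly independent Gaussian vectors.
Thus no compression lemma is needed, and no estimate for Gaussian measures of polytopes or for singular values of random matrices.

Section~\ref{s: setup} contains notation and two standard properties of a Gaussian sample.
The identity operator is discretized in Section~\ref{s: discretization},
and the distances to random spans are estimated in Section~\ref{s: spans}.
Section~\ref{s: completion} combines these steps.

\section{Preliminaries}\label{s: setup}

We write $[n]:=\{1,\dots,n\}$, and $\|\cdot\|_2$ and $\|\cdot\|_\HS$ for the Euclidean and the Hilbert--Schmidt norms.
Logarithms are natural. The $n\times m$ matrix with columns $G_1,\dots,G_m$ is denoted by $\Gamma$.
Throughout, $n$ is large and $m=n^3$. There are two integer parameters, whose values are fixed in the last section:
$$\mbox{a number of samples $s\geq1$ and a dimension $1\leq k\leq n/3$.}$$

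A chi-square variable $\chi_d^2$ with $d$ degrees of freedom satisfies $\Exp\, e^{\chi_d^2/4}=2^{d/2}$,
so Markov's inequality gives
\begin{equation}\label{eq: chi}
\Prob\{\chi_d^2>9d\}\leq e^{-d}.
\end{equation}
The following lemma is well known; we prove it for completeness.

\begin{lemma}\label{l: standard}
Let $\Event_{\ref{l: standard}}$ be the event that
$$\max_{j\leq m}\|G_j\|_2\leq3\sqrt n\qquad\mbox{and}\qquad
\frac1m\sum_{j=1}^m|\langle u,G_j\rangle|\geq\frac{\|u\|_2}{5}\quad\mbox{for all }u\in\R^n.$$
Then $\Prob(\Event_{\ref{l: standard}})\geq1-(m+1)e^{-n}$.
\end{lemma}
\begin{proof}
By \eqref{eq: chi}, the first condition fails with probability at most $me^{-n}$.
Denote the average in the second condition by $f(u)$. For a fixed unit vector $u$ we have
$\Exp\, e^{-4|\langle u,G_j\rangle|}\leq(2\pi)^{-1/2}\int_\R e^{-4|t|}\,dt<1/5$,
and hence $\Prob\{f(u)\leq1/4\}\leq(e/5)^m$.
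The unit sphere has a $(60\sqrt n)^{-1}$--net with at most $(180\sqrt n)^n$ points.
So $f>1/4$ on this net, except with probability $(180\sqrt n)^n(e/5)^m\leq e^{-n}$.
Under the first condition $f$ is $3\sqrt n$--Lipschitz, and then $f\geq1/4-1/20=1/5$ on the whole sphere.
\end{proof}

\section{Discretization of the identity}\label{s: discretization}

Let $\Net$ be the set of $m\times n$ matrices that are averages of $s$ signed matrix units $\pm e_je_i^T$
($j\leq m$, $i\leq n$), with repetitions allowed. This set is non-random, and $|\Net|\leq(2mn)^s$.

\begin{lemma}[Sampling the identity]\label{l: sampling}
Fix a realization of $\Gamma$ in $\Event_{\ref{l: standard}}$, and let $\rho>\BM(\Gluskin_m,B_1^n)$.
Then there are a number $0<\beta\leq5\rho$, a matrix $B\in\Net$ and an $n\times n$ matrix $\Theta$
with rows of unit length such that
$$\big\|\beta^{-1}\idmat-\Gamma B\Theta\big\|_\HS\leq3\sqrt{n/s}.$$
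\end{lemma}
\begin{proof}
By the choice of $\rho$, there is a basis $x_1,\dots,x_n\in\Gluskin_m$ with
$\Gluskin_m\subset\rho\,\conv\{\pm x_1,\dots,\pm x_n\}$.
Let $u_1,\dots,u_n$ be the dual basis. The inclusion says that
$\sum_{i}|\langle u_i,G_j\rangle|\leq\rho$ for each $j\leq m$. Averaging over $j$, we get
$$\beta:=\sum_{i=1}^n\|u_i\|_2\leq5\rho.$$
Put $\theta_i:=u_i/\|u_i\|_2$, and let $\Theta$ have rows $\theta_1^T,\dots,\theta_n^T$.
Since $\idmat=\sum_ix_iu_i^T$ and $x_i\in\Gluskin_m$,
$$\beta^{-1}\idmat=\sum_{i=1}^n\frac{\|u_i\|_2}{\beta}\,x_i\theta_i^T
\;\in\;\conv\big\{\pm G_j\theta_i^T:\;j\leq m,\;i\leq n\big\}.$$
Thus, with $\Gamma$ kept fixed, we can take independent identically distributed random matrices $\xi_1,\dots,\xi_s$
with values among the $\pm G_j\theta_i^T$ and with mean $\beta^{-1}\idmat$.
As $\|G_j\theta_i^T\|_\HS=\|G_j\|_2\leq3\sqrt n$, we have
$$\Exp_\xi\Big\|\beta^{-1}\idmat-\frac1s\sum_{t=1}^s\xi_t\Big\|_\HS^2
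\leq\frac{\Exp_\xi\|\xi_1\|_\HS^2}{s}\leq\frac{9n}{s}.$$
Choose an outcome for which the squared norm is at most $9n/s$.
Because $G_j\theta_i^T=\Gamma(e_je_i^T)\Theta$, the average of the $\xi_t$ equals $\Gamma B\Theta$ for some $B\in\Net$.
\end{proof}

The matrix $\Theta$ depends on $\Gamma$ in an uncontrolled way.
This does no harm, since the event constructed next involves only $B$.

\section{Distances to random linear spans}\label{s: spans}

For each $B\in\Net$ fix, independently of $\Gamma$, a singular value decomposition
\begin{equation}\label{eq: svd}
B=\sum_{i=1}^n\sigma_iw_iv_i^T,\qquad\sigma_i\geq0,\qquad\sum_{i=1}^n\sigma_i\leq1.
\end{equation}
Here $w_1,\dots,w_n$ are orthonormal in $\R^m$, and $v_1,\dots,v_n$ form an orthonormal basis of $\R^n$.
The bound on $\sum_i\sigma_i$ is the triangle inequality for the trace norm, in which every matrix unit has norm one.
Set $H_i:=\Gamma w_i$. For $I\subset[n]$, let $P_I$ be the orthogonal projection onto $\{H_j:\;j\notin I\}^\perp$.
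The dependence of these objects on $B$ is omitted from the notation.

\begin{lemma}[Distances to spans]\label{l: spans}
Let $\Event_{\ref{l: spans}}$ be the event that for all $B\in\Net$ and all $I\subset[n]$ with $|I|=k$,
$$\rank P_I=k\qquad\mbox{and}\qquad\sum_{i\in I}\|P_IH_i\|_2^2\leq9k^2.$$
Then $\Prob(\Event_{\ref{l: spans}})\geq1-2^n(2mn)^se^{-k^2}$.
\end{lemma}
\begin{proof}
Fix $B$ and $I$. The $w_i$ are orthonormal, so $H_1,\dots,H_n$ are independent standard Gaussian vectors in $\R^n$.
Condition on $H_j$, $j\notin I$. Almost surely $P_I$ has rank $k$, and the $k$ vectors $P_IH_i$, $i\in I$,
are independent standard Gaussian vectors in its range. Hence the sum is distributed as $\chi^2_{k^2}$.
Now apply \eqref{eq: chi} and a union bound over $B$ and $I$.
\end{proof}

\section{Completion of the proof}\label{s: completion}

Take
$$k:=\big\lceil2(n^3\log n)^{1/4}\big\rceil,\qquad s:=\big\lceil n^3/k^2\big\rceil.$$
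Then $k^2\geq4n^{3/2}\sqrt{\log n}$ and $s\log(2mn)\leq\frac54n^{3/2}\sqrt{\log n}+5\log n$.
So for large $n$ we have $k\leq n/3$ and $2^n(2mn)^se^{-k^2}\leq e^{-n}$.
The event $\Event_{\ref{l: standard}}\cap\Event_{\ref{l: spans}}$ therefore has probability at least
$1-(m+2)e^{-n}\geq1-e^{-n/2}$.

Fix a realization of $\Gamma$ in this event and any $\rho>\BM(\Gluskin_m,B_1^n)$.
Let $\beta$, $B$, $\Theta$ be given by Lemma~\ref{l: sampling}, and put $y_i:=\Theta^Tv_i$.
By \eqref{eq: svd} and the choice of $s$,
\begin{equation}\label{eq: identity}
\beta^{-1}\idmat=\sum_{i=1}^n\sigma_iH_iy_i^T+Z,\qquad\mbox{where }\;\|Z\|_\HS\leq3\sqrt{n/s}\leq\frac{3k}{n}.
\end{equation}
We have $\sum_i\sigma_i\leq1$ and $\sum_i\|y_i\|_2^2=\|\Theta\|_\HS^2=n$.
So fewer than $n/3$ indices satisfy $\sigma_i>3/n$, and fewer than $n/3$ satisfy $\|y_i\|_2^2>3$.
Choose a set $I$ of $k$ indices of neither kind. Then $\sigma_i\|y_i\|_2\leq6/n$ for all $i\in I$.

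Multiply \eqref{eq: identity} on the left by $P_I$ and take the trace.
The terms with $i\notin I$ vanish, and $\tr P_I=\|P_I\|_\HS^2=k$.
By the Cauchy--Schwarz inequality and the definition of $\Event_{\ref{l: spans}}$,
\begin{align*}
\frac k\beta&=\sum_{i\in I}\sigma_i\langle P_IH_i,y_i\rangle+\tr(P_IZ)\\
&\leq\frac{6\sqrt k}{n}\Big(\sum_{i\in I}\|P_IH_i\|_2^2\Big)^{1/2}+\sqrt k\,\|Z\|_\HS
\;\leq\;\frac{21\,k^{3/2}}{n}.
\end{align*}
Since $\beta\leq5\rho$ and $k\leq4(n^3\log n)^{1/4}$, we obtain
$$\rho\geq\frac{n}{105\sqrt k}\geq\frac1{210}\,n^{5/8}\log^{-1/8}n.$$
Letting $\rho$ decrease to $\BM(\Gluskin_m,B_1^n)$ proves the first assertion of Theorem~A.

For the second assertion, choose $n_0$ so that for all $n\geq n_0$ the bound just proved applies and exceeds $n^{5/9}$.
As $\log3>1$, there is $C>0$ with $(\log3)^C\geq n_0$.
For $n\geq n_0$ the claim follows from $\log^{-C}n\leq1$.
For $3\leq n<n_0$ we have $n^{5/9}\log^{-C}n\leq1$, while the distance is always at least one. \qed

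\end{document}
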